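\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\diam}{diam}

\title{Affine Embeddings of Cantor Sets\\ via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\mathbb{R}$ be a homogeneous self similar set with strong separation, and let $F$ be a self similar set with more than one point. We give a short elementary proof that if $E$ contains an affine copy of $F$, then every contraction ratio of $F$ is a rational power of the contraction ratio of $E$. This includes the main theorem of \cite{Algom}, without its assumptions on the dimensions and on the separation of $F$. Earlier proofs rely on inverse theorems from additive combinatorics or on ergodic theory. Ours uses only the density of an irrational rotation, compactness, and the pigeonhole principle.
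\end{abstract}

\section{Introduction}
An \emph{affine embedding} of $F\subset\mathbb{R}$ into $E\subset\mathbb{R}$ is a map $g(x)=\gamma x+b$, with $\gamma\neq0$, such that $g(F)\subseteq E$. When $F$ and $E$ are self similar Cantor sets, such a map should exist only if their contraction ratios are arithmetically related. The purpose of this paper is to show that, for homogeneous and strongly separated $E$, there is an elementary reason for this.

Throughout, $F$ and $E$ are the attractors of iterated function systems (IFS's) of similarities $\Phi=\{\phi_i\}_{i=1}^l$ and $\Psi=\{\psi_j\}_{j=1}^m$, with contraction ratios $\alpha_i$ and $\beta_j$ respectively. Neither set is a single point. We call $\Psi$ \emph{homogeneous} if all the $\beta_j$ equal one number $\beta$. The strong separation condition (SSC) and the open set condition (OSC) are recalled in Section 2.

\begin{Conjecture}[\citealp{FHR}]\label{conj}
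If $E$ and $F$ are totally disconnected and there is an affine embedding of $F$ into $E$, then each $\alpha_i$ is a product of non-negative rational powers of $\beta_1,\dots,\beta_m$.
\end{Conjecture}

For homogeneous $\Psi$ the conclusion means that $\log\alpha_i/\log\beta\in\mathbb{Q}$ for all $i$. We shall prove the following case of the Conjecture.

\begin{theorem}\label{main}
Suppose that $\Psi$ is homogeneous and satisfies the SSC. If there is an affine embedding of $F$ into $E$, then
\[
\frac{\log\alpha_i}{\log\beta}\in\mathbb{Q}\qquad\text{for every }1\le i\le l.
\]
\end{theorem}

The statement of Theorem \ref{main} is known, and our contribution is the proof. The earlier results are as follows.

\begin{enumerate}
\item \cite{FHR} proved it when $\dim_H E<\frac12$, and in some further cases involving central Cantor sets or Pisot numbers.

\item The main theorem of \cite{Algom} states that for each $s\in(0,1)$ there is a $\delta(s)>0$ such that Theorem \ref{main} holds under the additional assumptions that $\Phi$ satisfies the OSC, $0<\dim_H F\le s$, and $0\le\dim_H E-\dim_H F<\delta(s)$. Thus Theorem \ref{main} contains Algom's theorem, and any positive number may serve as $\delta(s)$.

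\item The full statement follows from the solutions of Furstenberg's intersection conjecture by \cite{Shmerkin} and \cite{Wu19}, applied to homogeneous self similar subsets of $F$. A simpler solution was found by \cite{Austin}.

\item It also follows from the argument of \citet[Section 3]{AHW}, which applies the projection theorem for Assouad dimension of \cite{Orponen} to the set of embeddings.
\end{enumerate}

Items 1, 2 and 4 begin with an observation of \cite{FHR}: if some $\log\alpha_i/\log\beta$ is irrational, then one embedding generates embeddings with a whole interval of slopes. Hence $E-E$ contains an interval, which is impossible if $\dim_H E<\frac12$. The difficulty is to reach a contradiction for larger $E$. In item 2 this is done by the entropy growth theorem of \cite{Hochman}, a consequence of his inverse theorem for entropy. The deduction in item 4 is short, but Orponen's theorem rests on a long multiscale argument and on the inverse theorem of \cite{Shmerkin}. In item 3, Shmerkin uses the same inverse theorem, while Wu and Austin use the ergodic theory of magnifications of measures.

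We now describe our method, which needs none of these tools. From the same observation, every dilate $\lambda F$ has a translate in some magnification of $E$. We show by induction that, for every $\lambda$, some magnification of $E$ contains as many translates of $\lambda F$ as we like, roughly evenly spaced. To add one more translate, we use that there are more slopes available than positions in $E$. So two embeddings with slightly different slopes send a given point of $F$ to almost the same place. As we move away from that point they drift apart, and on a suitable small copy of $F$ they differ, essentially, by a translation of the size we need. In the end we obtain long rows of points with no large gap, and the SSC forbids these.

Step 1 of the proof is the observation of \cite{FHR}, and Lemma \ref{lemma} is a form of the usual rescaling argument for strongly separated sets. The idea of turning nearby affine maps, or nearby projections, into translates is also not new. Versions of it appear in \cite{Hochman}, \cite{Orponen} and \cite{Wu25}, and in the renormalization of embeddings of \cite{AHW}, which is the work closest to ours. What appears to be new is the induction in Step 2. It gains a single translate at a time but keeps every value of $\lambda$, so it can be repeated, and this repetition takes the place of an inverse theorem.

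We finish the introduction with two known consequences, which correspond to the Corollaries in \cite{Algom}. The first is a case of the Logarithmic Commensurability Theorem of \cite{FW}.

\begin{Corollary}\label{LCT}
Suppose that $\Psi$ is homogeneous and satisfies the SSC. If $g(x)=\gamma x+b$ is an affine embedding of $E$ into itself, then $\log|\gamma|/\log\beta\in\mathbb{Q}$.
\end{Corollary}

For the second, recall Theorem 1.1 of \cite{FHR}, in the following form: if $\Phi$ and $\Psi$ satisfy the OSC and there is no affine embedding of $F$ into $E$, then
\begin{equation}\label{drop}
\sup_f\,\dim_H\big(f(F)\cap E\big)<\dim_H F,
\end{equation}
where $f$ ranges over the $C^1$ diffeomorphisms of $\mathbb{R}$. Together with Theorem \ref{main}, this gives:

\begin{Corollary}
Suppose that $\Phi$ satisfies the OSC, and that $\Psi$ is homogeneous and satisfies the SSC. If $\log\alpha_i/\log\beta\notin\mathbb{Q}$ for some $i$, then \eqref{drop} holds.
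\end{Corollary}

\section{Preliminaries}
\subsection{Self similar sets}
As in \cite{Algom}, our IFS's are finite families of at least two maps of the form $x\mapsto rx+t$ with $0<r<1$. (Negative $r$ causes no difficulty; see Section 4.) The attractor of $\Psi=\{\psi_j\}_{j=1}^m$ is the unique non-empty compact set $E$ with $E=\bigcup_j\psi_j(E)$. It contains the fixed point of each $\psi_j$, and it is a single point exactly when these fixed points coincide.

The OSC asks for a non-empty open set whose images under the $\psi_j$ are disjoint subsets of it. The SSC, which implies the OSC, asks that
\[
\kappa:=\min_{i\neq j}\operatorname{dist}\big(\psi_i(E),\psi_j(E)\big)>0.
\]
From now on $\Psi$ is homogeneous and satisfies the SSC. Then
\begin{equation}\label{small}
m\beta<1.
\end{equation}
Indeed, let $U$ be the open $\kappa/2$-neighbourhood of $E$, and let $|U|$ be its total length. The sets $\psi_j(U)$ are disjoint, and their union is the open $\beta\kappa/2$-neighbourhood of $E$, which has strictly smaller length. So $m\beta|U|<|U|$.

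\subsection{Subsets of magnifications of $E$}
For $p\in\mathbb{Z}$ write $E_p=\beta^{-p}E$. Then $E_p$ is a union of $m$ translates of $E_{p-1}$, at distance at least $\kappa\beta^{-p}$ from one another. In particular, for $p\geq0$ it is a union of $m^p$ translates of $E$.

Call a non-empty compact set $X\subset\mathbb{R}$ \emph{admissible} if some $E_p$ contains a translate of $X$. A \emph{gap} of $X$ is a bounded component of $\mathbb{R}\setminus X$.

\begin{Lemma}\label{lemma}\leavevmode
\begin{enumerate}
\item[(a)] If $X$ is admissible and all its gaps are shorter than $\kappa\beta^{-p}$, then $E_p$ contains a translate of $X$. This applies in particular if $\diam X<\kappa\beta^{-p}$.
\item[(b)] If admissible sets $X_n$ converge to a compact set $X$ in the Hausdorff metric, then $X$ is admissible.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof} (a) Suppose that $X+t\subseteq E_q$. Since $E_{q+1}$ contains a translate of $E_q$, we may assume $q\geq p$. If $q>p$, then $X+t$ lies in a single one of the $m$ translates of $E_{q-1}$ that make up $E_q$. Otherwise, a closest pair of its points lying in different translates would bound a gap of length at least $\kappa\beta^{-q}>\kappa\beta^{-p}$. So we can lower $q$ until it equals $p$.

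(b) The diameters of the $X_n$ are bounded, so by (a) there is one $p$ such that $X_n+t_n\subseteq E_p$ for all $n$ and suitable $t_n$. The $t_n$ are bounded, and any limit point $t$ satisfies $X+t\subseteq E_p$. \hfill$\Box$

\section{Proof of Theorem \ref{main} and Corollary \ref{LCT}}
\textbf{Proof of Theorem \ref{main}} Let $\gamma F+b\subseteq E$ with $\gamma\neq0$. Suppose that some ratio of $\Phi$, say $\alpha=\alpha_1$, has $\log\alpha/\log\beta\notin\mathbb{Q}$. As $F$ is not a point, some map of $\Phi$, say $\phi_2$, moves the fixed point of $\phi_1$. Affine changes of coordinates, made separately for $F$ and for $E$, do not affect the contraction ratios. So we may assume that
\[
\phi_1(x)=\alpha x,\qquad \phi_2(x)=\alpha_2x+1,\qquad \diam E=1,\qquad \gamma>0.
\]
Then $0\in F$, and applying $\phi_1^{j}\circ\phi_2\circ\phi_1^{n-j}$ to $F$ gives
\begin{equation}\label{copies}
\alpha^j+\alpha_2\alpha^nF\subseteq F\qquad\text{for all integers }0\le j\le n.
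\end{equation}

Put $L=1+2/\alpha$. A \emph{$k$-chain} is a set of $k+1$ real numbers in which the distances between consecutive points belong to $[1,L]$. We shall prove the following statement for all $k\geq0$:
\begin{equation}\tag{$P_k$}
\text{For every $\lambda>0$ there is a $k$-chain $A$ such that $A+\lambda F$ is admissible.}
\end{equation}
Here $A+\lambda F=\bigcup_{a\in A}(a+\lambda F)$.

This will give a contradiction. Indeed, fix $p$ with $\kappa\beta^{-p}>L$. Since $0\in F$, a chain $A$ as in $(P_k)$ is itself admissible, and its gaps have length at most $L$. By Lemma \ref{lemma}(a) it has a translate in $E_p$. Hence $k\le\diam A\le\beta^{-p}$, which is false for large $k$.

\medskip
\textbf{Step 1} We prove $(P_0)$. Since $\alpha^nF\subseteq F$, the set $\gamma\alpha^n\beta^{-p}F$ has a translate in $E_p$ for all integers $n\geq0$ and $p$. The numbers $\gamma\alpha^n\beta^{-p}$ are dense in $(0,\infty)$, because $\log\alpha/\log\beta$ is irrational. By Lemma \ref{lemma}(b), $\lambda F$ is admissible for every $\lambda>0$.

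\medskip
\textbf{Step 2} We assume $(P_k)$ and prove $(P_{k+1})$. Fix $\lambda>0$. For a large integer $n$, put
\[
\rho=\alpha_2\alpha^n,\qquad R=\lambda/\rho,
\]
and let $p$ be the least integer with $\kappa\beta^{-p}>kL+2R\diam F$. As $n\to\infty$ we have $p\to\infty$ and $\beta^{-p}=O(R)$, so by \eqref{small}
\begin{equation}\label{few}
m^p=(m\beta)^p\beta^{-p}=o(R).
\end{equation}

Consider the $m^p+1$ slopes $u=R,\,R+2,\,\dots,\,R+2m^p$. For large $n$ they are all at most $2R$. For each of them, $(P_k)$ and Lemma \ref{lemma}(a) provide a $k$-chain $A_u$ and a number $t_u$ such that
\begin{equation}\label{placed}
t_u+A_u+uF\subseteq E_p,\qquad \max A_u=0.
\end{equation}
Since $0\in A_u$ and $0\in F$, each $t_u$ lies in $E_p$, which is a union of $m^p$ sets of diameter $1$. By the pigeonhole principle, two of the slopes, $u<v$, satisfy
\[
|t_v-t_u|\le1.
\]

Let $j$ be the integer with $2\le(v-u)\alpha^j<2/\alpha$. Then $j\geq0$, because $v-u\geq2$. Also $j\le n$ for large $n$, because $(v-u)\alpha^n\le2m^p\alpha^n\to0$ by \eqref{few}. So \eqref{copies} gives $\alpha^j+\rho F\subseteq F$. Inserting this into \eqref{placed} for $u$ and for $v$, and using $0\in A_v$, we find that $E_p$ contains both
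\[
t_u+u\alpha^j+A_u+u\rho F\qquad\text{and}\qquad t_v+v\alpha^j+v\rho F.
\]
Subtracting $t_u+u\alpha^j$, we obtain the admissible set
\begin{equation}\label{longer}
(A_u+u\rho F)\cup(a+v\rho F),\qquad\text{where}\quad a=(v-u)\alpha^j+t_v-t_u\in[1,L].
\end{equation}

Now let $n\to\infty$. By \eqref{few}, both $u\rho$ and $v\rho$ tend to $\lambda$. Along a subsequence, $A_u$ converges to a $k$-chain $A$ with $\max A=0$, and $a$ converges to some $a_*\in[1,L]$. Then $A\cup\{a_*\}$ is a $(k+1)$-chain, and the sets in \eqref{longer} converge to $(A\cup\{a_*\})+\lambda F$. This set is admissible by Lemma \ref{lemma}(b). Thus $(P_{k+1})$ holds, and the Theorem is proved. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{LCT}} Comparing diameters gives $|\gamma|\le1$, and the case $|\gamma|=1$ is trivial. If $|\gamma|<1$, choose $\psi_j$ whose fixed point differs from that of $g$. The attractor of $\{g\circ g,\psi_j\}$ has more than one point, and it lies in $E$ since both maps send $E$ into itself. Theorem \ref{main} gives $\log\gamma^2/\log\beta\in\mathbb{Q}$. \hfill$\Box$

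\section{Concluding remarks}
\begin{enumerate}
\item The proof also covers orientation reversing similarities, with contraction ratios taken in absolute value. For $\Phi$, pass to the maps $\phi_i\circ\phi_i$, which have the same fixed points and generate a subset of $F$. If the maps of $\Psi$ have slopes $\pm\beta$, call $X$ admissible when it has a translate in some $E_p$ or $-E_p$. Lemma \ref{lemma} holds with the same proof, with ``$E_p$ or $-E_p$'' in the conclusion of (a). In Step 2 take the $2m^p+1$ slopes $R,R+2,\dots,R+4m^p$. At least $m^p+1$ of them come with the same sign in \eqref{placed}, and the argument continues with these.

\item The argument rules out embeddings, but it does not give the sharp bound on the dimension of intersections due to \cite{Shmerkin} and \cite{Wu19}. Nor does it settle Conjecture \ref{conj} for non-homogeneous $\Psi$, where the slopes in Step 1 are no longer produced by a single rotation. For results in that case under Diophantine assumptions, see \cite{AHW} and \cite{SU}.
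\end{enumerate}

\begin{thebibliography}{99}

\bibitem[Algom(2018)]{Algom}
A. Algom. Affine embeddings of Cantor sets on the line. \emph{J. Fractal Geom.}, 5(4):339--350, 2018. arXiv:1607.02849.

\bibitem[Algom et~al.(2026)]{AHW}
A. Algom, M. Hochman, and M. Wu. New results on embeddings of self-similar sets via renormalization. \emph{Proc. Lond. Math. Soc. (3)}, 133(1):e70177, 2026. arXiv:2410.19648.

\bibitem[Austin(2022)]{Austin}
T. Austin. A new dynamical proof of the Shmerkin--Wu theorem. \emph{J. Mod. Dyn.}, 18:1--11, 2022.

\bibitem[Feng et~al.(2014)]{FHR}
D.-J. Feng, W. Huang, and H. Rao. Affine embeddings and intersections of Cantor sets. \emph{J. Math. Pures Appl. (9)}, 102(6):1062--1079, 2014. arXiv:1406.5318.

\bibitem[Feng and Wang(2009)]{FW}
D.-J. Feng and Y. Wang. On the structures of generating iterated function systems of Cantor sets. \emph{Adv. Math.}, 222(6):1964--1981, 2009.

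\bibitem[Hochman(2017)]{Hochman}
M. Hochman. Some problems on the boundary of fractal geometry and additive combinatorics. In \emph{Recent Developments in Fractals and Related Fields}, pages 129--174. Birkh\"auser, 2017.

\bibitem[Orponen(2021)]{Orponen}
T. Orponen. On the Assouad dimension of projections. \emph{Proc. Lond. Math. Soc. (3)}, 122(2):317--351, 2021. arXiv:1902.04993.

\bibitem[Shmerkin(2019)]{Shmerkin}
P. Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math. (2)}, 189(2):319--391, 2019.

\bibitem[Shmerkin and Usuki(2026)]{SU}
P. Shmerkin and S. Usuki. Markov-driven self-similar measures and non-homogeneous slicing. Preprint, arXiv:2611.00962, 2026.

\bibitem[Wu(2019)]{Wu19}
M. Wu. A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets. \emph{Ann. of Math. (2)}, 189(3):707--751, 2019.

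\bibitem[Wu(2025)]{Wu25}
M. Wu. Projection theorems with countably many exceptions and applications to the exact overlaps conjecture. Preprint, arXiv:2503.21923, 2025.

\end{thebibliography}
\end{document}
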